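\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title{On the complexity of polyhedral Voronoi diagrams of lines in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a fixed convex polytope in $\R^3$, and consider the Voronoi diagram of $n$ lines under the distance function whose unit ball is $P$. The $L_1$ and $L_\infty$ metrics are special cases.

Chew, Kedem, Sharir, Tagansky, and Welzl (1995) proved that this diagram has complexity $O(n^2\alpha(n)\log n)$, where $\alpha$ is the inverse Ackermann function, and gave a lower bound of $\Omega(n^2\alpha(n))$. It has remained open whether the logarithmic factor is needed.

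We show that it is not: the complexity is $O(n^2\alpha(n)\log\log n)$. We also show that the problem for an arbitrary polytope reduces to counting the empty homothets of a tetrahedron that touch two lines on each of two opposite edges.

Keywords: Voronoi diagram, convex distance function, lines in space, lower envelope
\end{abstract}

\section{Introduction}

The Voronoi diagram of a set of sites partitions space according to the nearest site. Its \emph{complexity} is its total number of vertices, edges, and faces. For point sites in $\R^3$ the worst-case complexity is $\Theta(n^2)$, both in the Euclidean metric and under polyhedral distance functions \cite{BSTY,IM}. Lines are the simplest sites for which the answer is not known.

Let $P\subset\R^3$ be a convex polytope of constant complexity with the origin in its interior. The \emph{$P$-distance} from a point $o$ to a line $\ell$ is the least $\lambda\ge0$ for which $o+\lambda P$ meets $\ell$. A Voronoi vertex thus corresponds to a homothet of $P$ that touches four lines and has no line passing through its interior. In the language of motion planning, the diagram describes the free space of a robot that can translate and scale.

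Chew, Kedem, Sharir, Tagansky, and Welzl \cite{CKSTW} proved that the diagram of $n$ lines has complexity $O(n^2\alpha(n)\log n)$, and that its complexity can be $\Omega(n^2\alpha(n))$. Koltun and Sharir \cite{KS} extended the upper bound to segments, and obtained $O(n^{2+\varepsilon})$ for disjoint polyhedra. To our knowledge, the upper bound for lines has not been improved since, even for the $L_1$ and $L_\infty$ metrics. For the Euclidean version of the problem see \cite{PW} and the references there.

The logarithm in \cite{CKSTW} comes from a random-deletion recurrence of the kind developed by Tagansky \cite{Tag}, in which each of the $\log n$ sample sizes $n,n/2,n/4,\ldots$ contributes $O(n^2\alpha(n))$.

\subsection{Our results}

As in \cite{CKSTW}, the lines are assumed to be in general position.

\begin{theorem}\label{thm_main}
Let $P$ be a convex polytope in $\R^3$. The Voronoi diagram of $n$ lines under the $P$-distance has complexity $O(n^2\alpha(n)\log\log n)$, where the hidden constant depends only on the number of vertices of $P$.
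\end{theorem}

In particular, the complexity is $o(n^2\log n)$, so the bound of \cite{CKSTW} is not tight for any $P$. We do not determine the exact order of growth: a factor of $\log\log n$ separates Theorem~\ref{thm_main} from the lower bound of \cite{CKSTW}.

Let $X(n)$ be the maximum number, over all sets of $n$ lines, of empty homothets of a tetrahedron that touch two lines on each of two given opposite edges. The choice of tetrahedron does not matter, by affine invariance. Our second result shows that this one configuration governs the whole problem.

\begin{theorem}\label{thm_reduction}
Let $g\ge\alpha$ be a nondecreasing function such that $X(n)=O(n^2g(n))$. Then, for every convex polytope $P$, the Voronoi diagram of $n$ lines under the $P$-distance has complexity $O(n^2g(n))$.
\end{theorem}

Sections~\ref{sec_prelim} and~\ref{sec_env} contain definitions and some basic counting lemmas. In Sections~\ref{sec_tetra} and~\ref{sec_array} we prove that $X(n)=O(n^2\alpha(n)\log\log n)$. Theorem~\ref{thm_reduction} is proved in Section~\ref{sec_general}.

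\section{Preliminaries}\label{sec_prelim}

Let $L$ be the set of lines, and let $Q$ be the convex hull of four or more vertices of $P$. A \emph{placement} of $Q$ is a homothet $o+\lambda Q$ with $\lambda>0$, which we identify with a point of $\R^4$. A line \emph{penetrates} a placement if it meets its interior, and \emph{touches} it if it meets only its boundary. A placement is \emph{free} if no line penetrates it. The placements that meet a given line form a convex polyhedron of constant complexity.

A \emph{contact} is a pair $(\ell,e)$, where $\ell$ is a line and $e$ is an edge of $Q$. A placement \emph{realizes} it if $\ell$ touches the placement at a point of $e$. All such placements lie in one hyperplane of $\R^4$.

It is convenient to keep contact points bounded. Fix a large generic ball that contains the contact points of all placements with four contacts, for all choices of $Q$. The two points where a line crosses the boundary of this ball are its \emph{stops}. We keep the same ball when passing to subsets of $L$.

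\paragraph{General position assumption.}
Each realized contact counts as one \emph{condition} on the placement. A contact point at a vertex of $Q$ counts as one more condition, and so does a contact point at a stop. We assume that the lines are generic. In particular, they are pairwise skew, none is parallel to a facet of any $Q$, and the conditions satisfied by any one placement are linearly independent. Hence there are at most four of them.

\paragraph{Types of placements.}
A free placement with four contacts is called \emph{critical}. Any other free placement that satisfies four conditions is called \emph{special}. The \emph{type} of a critical placement is the multigraph formed by its four contact edges. It is a \emph{star} if three of these edges share a vertex.

The Voronoi diagram is refined by the projection of the boundary of the set of free placements of $P$. Each vertex of this boundary is critical or special and has bounded degree. Each linear piece that involves at least two lines has a vertex. So it is enough to count critical and special placements.

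When counting critical placements we assume that no four vertices of $P$ are coplanar. This loses nothing: under a small perturbation of the vertices, the edges of $P$ remain edges, and every critical placement persists because its four equations are independent.

\paragraph{Parametric planes.}
Suppose two or three contact edges have no common point. Then the placements that realize these contacts inside the ball form a compact set, because the distances between the contact points bound the scale. For two contacts on disjoint edges, this set is a convex polygon in a two-dimensional \emph{parametric plane}. We call the connected components of its free part \emph{faces}. Each corner of a face is critical or special, and the critical corners are convex.

\section{Envelopes and faces}\label{sec_env}

Hart and Sharir \cite{HS} proved that the lower envelope of $n$ segments in the plane has complexity $O(n\alpha(n))$. This gives the following bound, which for contacts at vertices of $Q$ goes back to \cite{CKSTW}.

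\begin{lemma}\label{lem_special}
There are $O(n^2\alpha(n))$ special placements, and $O(n^2\alpha(n))$ critical placements whose type is a star.
\end{lemma}

\begin{proof}
There are $O(n^2)$ special placements that involve only two lines. For the others, fix either a vertex of $Q$ and a line through it, or an edge of $Q$ and a stop on it. There are $O(n)$ choices. Each leaves a two-parameter family of placements that is closed under scaling about the contact point. This scaling produces nested placements, and after a projective transformation its orbits are vertical. The free part of the family therefore lies below the lower envelope of $O(n)$ segments, and it has $O(n\alpha(n))$ corners.

Now suppose three contact edges of a critical placement share a vertex $z$. Shrink the placement about $z$ until one of these three contact points reaches the other endpoint of its edge. The result is special. The critical placement is recovered by expanding about $z$ until a fourth line touches. Indeed, the fourth contact edge cannot contain $z$, by independence, so any further expansion makes that line penetrate.
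\end{proof}

\begin{lemma}\label{lem_extrema}
In a face with $j$ reflex corners, at most $2(j+1)$ convex corners are strict local extrema of a given linear function.
\end{lemma}

\begin{proof}
One cut from each reflex corner divides the face into at most $j+1$ convex pieces. Each piece has at most two strict local extrema.
\end{proof}

\begin{lemma}\label{lem_path}
Let $a,b,c,d$ be distinct edges of $Q$, such that $b$ and $c$ contain different endpoints of $a$, and $d$ is disjoint from $a$. The number of critical placements of type $abcd$ is $O(n^2\alpha(n)+N)$, where $N$ counts the critical placements of types $abed$ with $e\ne c$ and $aecd$ with $e\neq b$.
\end{lemma}

\begin{proof}
Fix contacts on $a$ and $d$. Their parametric plane contains a direction of motion that keeps the line through $a$ fixed; call this direction vertical. The motion is not a scaling about a point of $a$, since that would move the supporting plane of the contact on $d$. Hence both endpoints of $a$ move the same way along $a$. It follows that the supporting planes of all contacts on $b$ retreat while those of all contacts on $c$ advance, or vice versa. Thus every corner of type $abcd$ is a strict local extremum of the horizontal coordinate.

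In a nonconvex face, Lemma~\ref{lem_extrema} lets us charge these corners to reflex corners, which are special. A convex face has at most two of them, and at least three corners in all. So if it has any, one of them is adjacent to a corner that is special or counted by $N$. Each placement is charged $O(1)$ times.
\end{proof}

Suppose $Q$ is a tetrahedron. A type that is not a star is then either a $4$-cycle or two disjoint double edges. Call a placement \emph{irregular} if it is special, or if it is critical and its type is a star or a $4$-cycle.

\begin{corollary}\label{cor_irregular}
For a tetrahedron, $O(n^2\alpha(n))$ placements are irregular or become irregular after deleting at most two lines.
\end{corollary}

\begin{proof}
Replacing one edge of a $4$-cycle by a different edge of the tetrahedron gives a star. So Lemmas~\ref{lem_special} and~\ref{lem_path} bound the number of irregular placements. Now, as in Clarkson and Shor \cite{CS}, keep each line with probability $1/2$. Each placement in the statement is irregular for the sample with probability at least $2^{-6}$.
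\end{proof}

\section{Paired contacts with a tetrahedron}\label{sec_tetra}

Fix two opposite edges of a tetrahedron, and call them \emph{red} and \emph{blue}. A critical placement is \emph{paired} if it has two contacts on each of them.

\begin{lemma}\label{lem_paired}
The number of paired placements is $O(n^2\alpha(n)\log\log n)$.
\end{lemma}

The plan of the proof is as follows. Almost all paired placements are corners of rectangular faces, so we count rectangles. We delete lines at random, but stop when $n/T$ lines remain, where $T$ is polylogarithmic in $n$. This loses $O(n^2\alpha(n)\log T)$ rectangles. The surviving rectangles fall into about $(n/T)^2$ blocks of about $T$ lines each. Apart from $O(1)$ rectangles in each parametric plane, they receive certificates from a polylogarithmic list. We show that, within a block, the pairs of lines with a given certificate form a graph with no $K_{r,r}$, for a constant $r$. This saves a power of $T$, which absorbs all the logarithms.

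\subsection{Coordinates}

Identify $\R^3$ with $\{w\in\R^4:w_1+w_2+w_3+w_4=0\}$, so that the placements are the sets
\[
\{w: w_k\le u_k\text{ for }k=1,\ldots,4\}.
\]
We denote such a placement by $u$. Its red edge is given by $w_1=u_1$, $w_2=u_2$, and its blue edge by $w_3=u_3$, $w_4=u_4$. Call $1,2$ the red coordinates and $3,4$ the blue ones, and let $k^*$ be the other coordinate with the color of $k$. Put $y=u_1-u_2$ and $x=u_3-u_4$. We call $u_1+u_2$ and $u_3+u_4$ the \emph{red height} and the \emph{blue height} of $u$.

A line is \emph{red} if it can touch the red edge, that is, if $w_1$ and $w_2$ vary along it in opposite directions. Blue lines are defined similarly, and a line may be both. On a red line, $w_1+w_2$ is a linear function of $w_1-w_2$, which we call the \emph{height} of the line at $y=w_1-w_2$. Likewise, a blue line has a height at each $x$.

Let $\sigma=(f,h)$ consist of a red line and a different blue line. We use $(x,y)$ as coordinates in its parametric plane. The value $y$ determines a \emph{red point} $p\in f$, the value $x$ determines a \emph{blue point} $q\in h$, and the corresponding placement is
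\[
u_\sigma(x,y)=(p_1,p_2,q_3,q_4).
\]
Both contacts are realized in the interiors of their edges exactly when
\begin{equation}\label{eq_valid}
q_1<p_1,\qquad q_2<p_2,\qquad p_3<q_3,\qquad p_4<q_4.
\end{equation}
In this plane, a second contact on the red edge lies on a line $y=\text{const}$, and a second contact on the blue edge lies on a line $x=\text{const}$.

Call a face a \emph{rectangle} if all its corners are paired. Such a face is indeed an axis-parallel rectangle, and its sides come from four lines, its \emph{side lines}. Every other face has an irregular corner. Each paired corner is a strict local extremum of $x+y$ or of $x-y$, so by Lemma~\ref{lem_extrema} these other faces have $O(n^2\alpha(n))$ paired corners in total, over all $\sigma$.

Choose a generic point in each rectangle, and call it a \emph{mark}. It remains to bound the number of marks.

\subsection{Deleting lines}

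Call a rectangle \emph{fragile} if deleting one of its side lines makes it part of a face that is not a rectangle.

\begin{lemma}\label{lem_fragile}
A set of $n$ lines has $O(n^2\alpha(n))$ fragile rectangles.
\end{lemma}

\begin{proof}
Say the deleted line $\ell$ forms the top side of the rectangle $\rho$. Ignoring $\ell$, move this side upward until some placement on it satisfies a new condition. If the entire side acquires a new red contact, then the enlarged face is a rectangle. Otherwise the moving side contains a placement that is irregular once $\ell$ is deleted.

This placement determines $\rho$ in $O(1)$ ways. Indeed, going down from it in the parametric plane, the first line to penetrate is $\ell$, and we reach $\rho$ when $\ell$ stops penetrating. Now apply Corollary~\ref{cor_irregular}.
\end{proof}

Order $L$ at random, and let $L_j$ consist of the first $j$ lines. We will use the following observation twice. Suppose some property holds for $O(i^2\alpha(i))$ rectangles in every set of $i$ lines. Then, for $j\ge3$,
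\begin{equation}\label{eq_scale}
\mathbb E\sum_\sigma \#\{\text{rectangles of $\sigma$ in $L_j\cup\sigma$ with the property}\}=O(n^2\alpha(n)).
\end{equation}
To see this, note that $L_j\cup\sigma$, conditioned on its size $i\in\{j,j+1,j+2\}$, is a uniformly random $i$-set containing $\sigma$. A uniformly random $i$-set contains $\sigma$ with probability $\Theta(i^2/n^2)$, and \eqref{eq_scale} follows.

A mark of $\sigma$ is \emph{alive at level $j$} if its face in $L_i\cup\sigma$ is a rectangle for every $i\ge j$.

\begin{lemma}\label{lem_alive}
Distinct marks of $\sigma$ that are alive at level $j$ lie in distinct rectangles of $L_j\cup\sigma$. For $3\le j\le n/2$, the expected number of marks that are not alive at level $j$ is $O(n^2\alpha(n)\log(n/j))$.
\end{lemma}

\begin{proof}
Suppose that deleting a line $\ell$ merges two rectangles into a rectangle $\rho$. The placements that meet $\ell$ form a convex set, so each of the two rectangles has exactly one side coming from $\ell$. Thus each is the part of $\rho$ on one side of a horizontal or vertical chord. The line $\ell$ has at most one red contact and one blue contact, so one chord is horizontal and the other is vertical. But then the two rectangles overlap. This contradiction proves the first assertion.

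A mark that dies between levels $i+1$ and $i$ lies in a fragile rectangle, one of whose side lines is deleted. Given $L_{i+1}$, this deletion has probability at most $4/(i+1)$. By Lemma~\ref{lem_fragile} and \eqref{eq_scale}, the expected number of such marks is $O(n^2\alpha(n)/i)$. Now sum over $i$.
\end{proof}

No mark is alive at level $3$, since a rectangle needs four side lines. This recovers the bound
\begin{equation}\label{eq_weak}
X(n)=O(n^2\alpha(n)\log n).
\end{equation}

\subsection{Anchors and blocks}

Let $R$ be a set of lines disjoint from $\sigma$, let $\rho$ be a rectangle of $\sigma$ in $R\cup\sigma$, and let $A$ be an interior point of $\rho$. An \emph{anchor} of $A$ consists of a paired placement $v$ for $R$, and a pair $\sigma_0$ formed by one of its red and one of its blue contact lines, with the following property. At every point $(x,y)$ of the segment from $(x(v),y(v))$ to $A$, the placement $u_{\sigma_0}(x,y)$ is not penetrated by $R$, and exceeds $u_\sigma(x,y)$ in all four coordinates.

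\begin{lemma}\label{lem_anchor}
In a set $S$ of $n$ lines, all but $O(n^2\alpha(n))$ rectangles have an anchor for each of their interior points, where $R=S\setminus\sigma$.
\end{lemma}

\begin{proof}
Let $W$ be the set of placements $u$ that are not penetrated by $R$ and satisfy $(x,y)\in\rho$ and $u\ge u_\sigma(x,y)$. This set is closed and connected, and both heights are bounded below on it. Over a horizontal side of $\rho$, the red height is squeezed between the heights of the red line of $\sigma$ and of the side line. The same happens with the blue height over the vertical sides. So the restriction $(x,y)\in\rho$ is locally redundant. Every vertex of $W$ is therefore critical or special, once those lines of $\sigma$ that penetrate it are deleted.

If some vertex of $W$ is irregular in this sense, charge $\rho$ to it. Each line of $\sigma$ touches or penetrates that vertex, and its $(x,y)$ lies in $\rho$, so it is charged $O(1)$ times. By Corollary~\ref{cor_irregular}, this accounts for $O(n^2\alpha(n))$ rectangles.

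Otherwise, no line of $R$ passes through a vertex of the tetrahedron anywhere in $W$, since the set of such placements would contain a special vertex of $W$. Hence $W$ is locally convex, so it is a convex polyhedron and its graph is connected. The corners of $\rho$ are paired vertices of $W$, and a neighbor of a paired vertex is paired or irregular. So all vertices of $W$ are paired, and all its facets come from red or blue contacts.

Consequently $W$ is the product of a convex polygon in the $(u_1,u_2)$-plane and one in the $(u_3,u_4)$-plane. Each polygon has a base, on a line of $\sigma$, and an upper chain with at least two edges, since both side lines appear on it. Take the upper edges above $y(A)$ and $x(A)$, and on each choose an endpoint not on the base. These two edges give $\sigma_0$, and the two endpoints give $v$.
\end{proof}

From now on $R=L_m$, where $m=\lceil n/T\rceil$, and $T\ge\log^2n$ is a power of $\log n$ to be chosen later. Call a mark of $\sigma$ \emph{anchored} if $\sigma\cap R=\emptyset$, the mark is alive at level $m$, and it has an anchor. Fix one anchor for each anchored mark $A$, and denote its rectangle at level $m$ by $\rho(A)$.

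By \eqref{eq_weak}, the expected number of marks with $\sigma\cap R\ne\emptyset$ is $O(n^2)$. Together with Lemmas~\ref{lem_alive} and~\ref{lem_anchor} and \eqref{eq_scale}, this shows that the expected number of marks that are not anchored is $O(n^2\alpha(n)\log T)$. Furthermore, a placement penetrated by $j$ lines of $L$ is free for $R$ with probability at most $e^{-j/T}$, and only $O(n^4)$ placements have four contacts. We can therefore fix the order of $L$ so that:
\begin{itemize}
\item all but $O(n^2\alpha(n)\log T)$ marks are anchored;
\item every paired placement for $R$ is penetrated by $O(T\log n)$ lines of $L$.
\end{itemize}
A \emph{block} is the set of marks with a given anchor $(v,\sigma_0)$. There are at most $4X(m)$ blocks.

\begin{lemma}\label{lem_block}
Let $A$ be a mark of $(f,h)$ in the block of $(v,\sigma_0)$.
\begin{enumerate}
\item The point $(x(v),y(v))$ is interior to $\rho(A)$. Hence $f$ and $h$ penetrate $v$, and $A$ is the only mark of $(f,h)$ in the block.
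\item Each coordinate $v_k$ lies in the range of $u_k$ over $\rho(A)$.
\item If the block contains a mark $A'$ of $(f,h')$, where $h'\neq h$, then $h$ is lower than $h'$ at $x(A)$. The same holds with the colors exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along the segment in the definition of the anchor, $u_\sigma$ lies in the interior of a placement that is free for $R$. So no line of $R$ touches it, and the segment does not meet $\partial\rho(A)$.

(2) The value $v_k$ exceeds $u_k$ at a point of $\rho(A)$. Suppose that $v_1$, say, exceeds the whole range of $u_1$. Then the placement at $x(v)$ on the top side of $\rho(A)$ lies in the interior of $v$. The side line touching it would penetrate $v$, which is impossible.

(3) Otherwise $h'$ is lower than the blue line of $\sigma_0$ at both $x(v)$ and $x(A)$. Then $u_{(f,h')}<u_{\sigma_0}$ along the whole segment from $(x(v),y(v))$ to $A$. As in (1), this segment stays in the interior of $\rho(A')$. So $(f,h')$ satisfies \eqref{eq_valid} at the point $A$, and $h'$ meets the placement $A$. This is impossible, since $A$ is interior to a face of $L$.
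\end{proof}

\subsection{Chains and certificates}

Write $u_k(A)$, $p(A)$, and $q(A)$ for the coordinates, the red point, and the blue point of a mark $A$. The inequalities \eqref{eq_valid} give four intervals
\[
I_1=[q_1,p_1],\qquad I_2=[q_2,p_2],\qquad I_3=[p_3,q_3],\qquad I_4=[p_4,q_4].
\]
The upper endpoint of $I_k$ is $u_k$.

A \emph{chain} is a sequence $A^0,\ldots,A^s$ of anchored marks of one pair $\sigma$ such that, possibly after exchanging the two colors:
\begin{itemize}
\item the $y$-ranges of the rectangles $\rho(A^t)$ are disjoint, and both $x(A^t)$ and $y(A^t)$ are monotone in $t$;
\item for each $k$, the intervals $I_k(A^t)$ either are pairwise disjoint ($I_k$ is \emph{moving}) or have a common point ($I_k$ is \emph{stationary});
\item $|I_2|-|I_1|$ has constant sign.
\end{itemize}
Every coordinate of $p$ and of $q$ is monotone along a chain. We say that $I_k$ \emph{shrinks} if both its endpoints move inward, and \emph{grows} if both move outward.

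For each $k$, rank the $k$-th coordinates of all marks and all anchors $v$. The \emph{reference value} of a mark in coordinate $k$ is the value $v_k$ of its anchor if $k$ is red, and its own value $u_k$ if $k$ is blue. For $t\ge1$, take the rank distance between $u_k(A^t)$ and the reference value of $A^0$, and let $e_k^t$ be the integer part of its binary logarithm.

Coordinate $k$ \emph{spreads} if $e_k^{t+1}\ge e_k^t+2$ for $1\le t<s$. It is \emph{good} if it spreads and, in addition, either $I_k$ is moving, or $I_k$ and $I_{k^*}$ are both stationary and $I_{k^*}$ does not shrink. A chain is \emph{certifying} if some red coordinate spreads and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item Some coordinate is good.
\item Up to exchanging $1\leftrightarrow2$ and exchanging $3\leftrightarrow4$: coordinate $1$ spreads, all four intervals are stationary, $I_2$ shrinks, $I_1$ and $I_3$ grow, and $|I_2|\ge|I_1|$.
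\end{enumerate}
The \emph{certificate} of the chain lists the numbers $e_k^t$, the direction of each coordinate of $p$ and $q$, and which of the alternatives above hold. There are $O(\log^{4s}n)$ possible certificates.

\begin{lemma}\label{lem_chain}
For every $s$ there is a $K$ such that any $K$ anchored marks of one pair $\sigma$ contain a certifying chain $A^0,\ldots,A^s$.
\end{lemma}

\begin{proof}
The rectangles are disjoint, so any two of them have disjoint $x$-ranges or disjoint $y$-ranges. By Ramsey's theorem for pairs, there is a long chain. By Ramsey's theorem for triples, there is a chain of $4s+2$ marks that has, for each $k$, a direction of traversal with the following property: for any three marks in this order, the rank distance between the last two reference values is at least that between the first two. Call this the \emph{$k$-direction}.

In the $k$-direction, the rank distances of the reference values from the first one at least double at each step. By Lemma~\ref{lem_block}(2), the coordinate $u_k$ of each mark lies between the reference values of its two neighbors. So taking every fourth mark, starting from the first, gives a chain in which $k$ spreads.

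If a red coordinate is good in its own direction, we are done. Otherwise $I_1$ and $I_2$ are stationary, $I_2$ shrinks in the $1$-direction, and $I_1$ shrinks in the $2$-direction. These directions are opposite, because $u_1$ and $u_2$ cannot both decrease. Hence some red coordinate spreads in each direction, and we are also done if a blue coordinate is good in its own direction. If none is, then $I_3$ and $I_4$ are stationary and shrink in opposite directions. Name the red coordinates so that $|I_2|\ge|I_1|$. Then the $1$-direction satisfies (b).
\end{proof}

\subsection{Counting paired placements}

The next lemma is proved in Section~\ref{sec_array}.

\begin{lemma}\label{lem_array}
There are absolute constants $r$ and $s$ for which the following is impossible: for some $r$ red lines and $r$ blue lines, each of the $r^2$ pairs has a certifying chain $A^0,\ldots,A^s$, these chains have the same certificate, and their first marks lie in the same block.
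\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_paired}]
By Lemma~\ref{lem_chain}, all but $Kn^2$ anchored marks are first marks of certifying chains. Fix a block and a certificate. By Lemma~\ref{lem_block}(1), the corresponding first marks are the edges of a bipartite graph on $O(T\log n)$ lines. By Lemma~\ref{lem_array}, this graph has no $K_{r,r}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, it has $O((T\log n)^{2-1/r})$ edges.

By \eqref{eq_weak} there are $O((n/T)^2\log^2n)$ blocks. The total number of first marks is therefore
\[
O\bigl(n^2\,T^{-1/r}\log^{4s+4}n\bigr),
\]
which is $O(n^2)$ for $T=(\log n)^{r(4s+4)}$. The number of marks that are not anchored is $O(n^2\alpha(n)\log T)=O(n^2\alpha(n)\log\log n)$.
\end{proof}

\section{Arrays of chains}\label{sec_array}

In this section we prove Lemma~\ref{lem_array}. Suppose such an array of chains exists, with $s$ large and $r$ much larger. Denote its marks by $A^t(f,h)$, and abbreviate $u_k(A^t(f,h))$ to $u_k^t(f,h)$, and similarly for $p$ and $q$. The marks with $t=0$ are \emph{base marks}, and the others are \emph{far marks}. On each line, \emph{forward} is the direction in which the contact points move as $t$ increases.

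By Lemma~\ref{lem_block}(3), the red point of every base mark lies on the lower envelope of the heights of the $r$ red lines, and likewise for blue. In particular, in each blue coordinate the base marks are sorted by their blue lines, and in each red coordinate by their red lines.

Call coordinate $k$ \emph{separated} if the values $u_k^t(f,h)$ lie in disjoint intervals, one for each $t$, arranged monotonically in $t$. Consider a red coordinate that spreads. Its reference value is the same for all the chains, so its values for $t\ge1$ lie in such intervals. Each base mark precedes its own $A^1$. After discarding the marks with $t=1$ and renumbering, \emph{every red coordinate that spreads is separated}.

Each inequality considered below involves a bounded number of marks and lines. We apply the product Ramsey theorem \cite{GRS}, first to the lines and then to the positive values of $t$. This lets us assume that the truth of each inequality depends only on the relative order of the red lines, of the blue lines, and of the values of $t$ involved, and on which of these values are zero. The array remains as large as we wish. We refer to this as \emph{homogeneity}. In particular, an inequality proved for indices away from the ends of their ranges holds at the ends as well.

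\subsection{Consequences of a separated coordinate}

Claims~\ref{cl_advance}, \ref{cl_moving}, and~\ref{cl_stationary} are stated for coordinate $1$. They hold for every coordinate, with the same proofs.

Let $\varphi_f(c)$ be the value of $w_2$ at the point of the red line $f$ with $w_1=c$. This is a decreasing linear function. Suppose coordinate $1$ is separated. For two red lines, $\varphi_f-\varphi_{f'}$ changes sign at most once, so by homogeneity it has the same sign at all far marks. We say that $f$ is \emph{below} $f'$ if this sign is negative.

In that case, let $u$ be a far mark of $f'$, and let $w$ be the point of $f$ with $w_1=u_1$. Then $w_2<u_2$. Since $u$ is free and generic,
\begin{equation}\label{eq_exit}
w_l>u_l
\end{equation}
for some $l\in\{3,4\}$. By homogeneity, the same $l$ works throughout.

\begin{claim}\label{cl_advance}
If coordinate $1$ is separated and $f$ is below $f'$, then every far mark of $f'$ satisfies $q_2>\varphi_f(u_1)$.
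\end{claim}

\begin{proof}
The quantity $\xi=w_l-u_l$ from \eqref{eq_exit} is an affine function of $(u_1,u_l)$. It is positive at the far marks of $f'$, and by \eqref{eq_valid} it is negative at those of $f$.

Suppose the claim fails; by homogeneity it fails at all far marks of $f'$. Take two blue lines $h,h'$, and consider only the far marks of the four pairs formed by $f,f'$ and $h,h'$. We find an affine function $\eta$ of $(u_1,u_l)$ that is positive at the marks of $h$ and negative at those of $h'$. Let $z$ and $z'$ be the points of $h$ and $h'$ whose $l$-th coordinate is $u_l$.

If each blue line is lower than the other at its own marks, take $\eta=z'_{l^*}-z_{l^*}$. Otherwise we may assume that $h'$ is lower at the marks of $h$. These marks are free, so either all of them satisfy $z'_1>u_1$, or all of them satisfy $z'_2>u_2$. In the first case take $\eta=z'_1-u_1$. In the second case take $\eta=z'_2-\varphi_f(u_1)$. This last function is positive at the marks of $h$, since there $u_2\ge\varphi_f(u_1)$. It is negative at those of $(f,h')$ by \eqref{eq_valid}, and at those of $(f',h')$ because the claim fails.

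For each $t\ge1$, the map $(\xi,\eta)$ sends the four marks with index $t$ to the four open quadrants. So this affine map is invertible, and its unique zero lies in the convex hull of these four marks in the $(u_1,u_l)$-plane. But the hulls for different $t$ are disjoint, a contradiction.
\end{proof}

\begin{claim}\label{cl_moving}
If coordinate $1$ is separated, then $I_1$ is not moving.
\end{claim}

\begin{proof}
Suppose it is. We use only far marks, so by reversing their order we may assume that $u_1$ increases with $t$. Then $u_1^{t-1}<q_1^t<u_1^t$ in each chain. Hence, on each blue line, all blue points with index $t$ precede all those with index $t+2$.

Let $f$ be below $f'$, and let $B=A^t(f',h)$ for a middle value of $t$. Its blue point $q$ lies between the blue points of $A^{t-2}(f,h)$ and $A^{t+2}(f,h)$. Also, $\varphi_f(u_1(B))$ lies between the values of $u_2$ at these two marks. If $I_2$ is stationary, it follows that $q_2\le\varphi_f(u_1(B))$, contradicting Claim~\ref{cl_advance}.

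So $I_2$ is moving, and $u_2^{t+1}<q_2^t<u_2^t$ in each chain. For any two pairs $(f_1,h_1)$ and $(f_2,h_2)$ we get
\[
u_2^t(f_1,h_1)>q_2^t(f_1,h_1)>q_2^{t+2}(f_2,h_1)>u_2^{t+3}(f_2,h_1)>u_2^{t+4}(f_2,h_2).
\]
By homogeneity, coordinate $2$ is also separated on the far marks. Claim~\ref{cl_advance}, applied to both coordinates, gives $q_2>\varphi_f(u_1(B))$ and $q_1>\varphi_f^{-1}(u_2(B))$. By convexity there is a point $p\in f$ such that $(p,q)$ satisfies \eqref{eq_valid}. From $p_2>q_2$ we get $p_1<u_1(B)$, and from $p_1>q_1$ we get $p_2<u_2(B)$. Also $p_3<u_3(B)$ and $p_4<u_4(B)$. So $f$ penetrates $B$, a contradiction.
\end{proof}

Say that the far marks are \emph{clear in coordinate $k$} if, in this coordinate, every far mark lies forward of every base mark. Recall that some red coordinate is separated.

\begin{claim}\label{cl_clear}
If $k$ is blue and $I_k$ is moving, then the far marks are clear in coordinate $k$. If $I_3$ and $I_4$ are both stationary, then the far marks are clear in both blue coordinates. In the latter case the coordinate $u_l$ of \eqref{eq_exit} decreases with $t$, and
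\begin{equation}\label{eq_rows}
u_l(B)<u_l(A)\quad\text{whenever $B$ is a far mark and the red line of $A$ is below that of $B$.}
\end{equation}
\end{claim}

\begin{proof}
The base marks are sorted by their blue lines. So, by homogeneity, it is enough to compare a far mark with all the base marks of one red line.

Suppose $I_k$ is moving. On each red line the red points are sorted by $t$. If $u_k$ increases, then for all $h,h'$,
\[
u_k^0(f,h)<p_k^1(f,h)<p_k^2(f,h')<u_k^2(f,h').
\]
If $u_k$ decreases, then $u_k^0(f,h)>p_k^0(f,h)>p_k^1(f,h')>u_k^2(f,h')$. This proves the first assertion.

Now suppose $I_3$ and $I_4$ are stationary, and say coordinate $1$ is separated. Let $B$ be a mark with a middle value of $t$, and let $A$ be a mark whose red line $f$ is below that of $B$. The point $w\in f$ of \eqref{eq_exit} lies between two red points of the chain of $A$. Since $I_l$ is stationary, $u_l(B)<w_l\le u_l(A)$, which is \eqref{eq_rows}. Taking $A$ to be a base mark shows that $u_l$ is smaller at all far marks than at all base marks. The base marks lie on the blue lower envelope, and the far marks lie on or above it. Hence $u_{l^*}$ is larger at all far marks than at all base marks.
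\end{proof}

One of the two cases of Claim~\ref{cl_clear} always applies. So on every line of either color, the contact points of the far marks lie forward of those of the base marks.

\begin{claim}\label{cl_stationary}
If coordinate $1$ is separated and $I_2$ is stationary, then $I_2$ shrinks.
\end{claim}

\begin{proof}
Let $f$ be below $f'$, and let $B=A^t(f',h)$ for a middle value of $t$. The value $\varphi_f(u_1(B))$ lies between two values of $u_2$ in the chain of $(f,h)$. By Claim~\ref{cl_advance} and stationarity,
\[
q_2(B)>\varphi_f(u_1(B))\ge q_2^0(f,h).
\]
So $q_2$ increases in the forward direction.

Suppose $u_2$ increases too, so that $u_1$ decreases. Since the base marks lie on the red lower envelope,
\[
\varphi_f(u_1(B))>\varphi_f(u_1^0(f',h))\ge u_2^0(f',h)\ge q_2(B).
\]
This contradicts Claim~\ref{cl_advance}. Hence $u_2$ decreases, and $I_2$ shrinks.
\end{proof}

\subsection{The case of a good coordinate}

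Suppose (a) holds, and let $k$ be good. By Claims~\ref{cl_moving} and~\ref{cl_stationary}, we have a contradiction as soon as $k$ is separated. This is already known if $k$ is red.

If $k$ is blue, then by Claim~\ref{cl_clear} the far marks are clear in coordinate $k$. So the ranks of the base marks differ by less than $2^{e_k^1+1}$. Measured from the rearmost base mark, the ranks of the marks with index $t\ge1$ then lie in $[2^{e_k^t},2^{e_k^t+2})$. These intervals are disjoint because $k$ spreads. Hence $k$ is separated.

\subsection{The case of nested intervals}

Suppose (b) holds. Going forward along a red line, $w_1$ increases while $w_2$ and $w_3$ decrease. Going forward along a blue line, $w_1$ and $w_4$ decrease while $w_2$ and $w_3$ increase. In particular, $l=4$ in Claim~\ref{cl_clear}.

Call a point of a red line \emph{active} if $w_2\le v_2$, where $v$ is the common anchor. Call a point of a blue line \emph{active} if it lies forward of all blue points of base marks on that line. By Lemma~\ref{lem_block}(2) and Claim~\ref{cl_clear}, the contact points of all far marks are active.

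The point of $f$ with $w_2=v_2$ and the point $q^0(f,h)$ satisfy \eqref{eq_valid}, by Lemma~\ref{lem_block}(2) and because $\rho(A^0(f,h))$ is a rectangle. Moving forward, we see that $q_1<p_1$ and $p_3<q_3$ for \emph{every} active red point $p$ and active blue point $q$. So after a translation of $\R^3$,
\[
q_1\le0\le p_1\quad\text{and}\quad p_3\le0\le q_3\qquad\text{for all active $p$ and $q$.}
\]
In particular, $u_1>0$ and $u_3>0$ at all far marks. For a point $w$ put $\mu(w)=w_2+w_4=-w_1-w_3$, and for a mark $A$ put $\mu(A)=u_2(A)+u_4(A)$.

Choose red lines $f_1,\ldots,f_4$, each below the next. Choose blue lines $h_1,h_2,h_3$, each having smaller $w_3$ than the next at the $u_4$-coordinate of every far mark. This is possible because any two blue lines exchange their order between their base marks. Write $A_{ij}=A^1(f_i,h_j)$ and $B_{ij}=A^2(f_i,h_j)$, and choose $\Delta$ so that $u_1<\Delta$ at every $A_{ij}$ and $u_1>\Delta$ at every $B_{ij}$. We need four facts.

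\begin{enumerate}[label=(F\arabic*)]
\item \emph{If $i<i'$, then the far marks of $f_i$ have larger $u_4$ and smaller $u_2$ than those of $f_{i'}$.}

The statement on $u_4$ is \eqref{eq_rows}. For $u_2$, stationarity and Claim~\ref{cl_advance} give
\[
u_2^{t'}(f_{i'},h)\ge q_2^t(f_{i'},h)>\varphi_{f_i}(u_1^t(f_{i'},h))>u_2^{t+1}(f_i,h')
\]
for all $t'$ and $1\le t<s$. Now use homogeneity.

\item \emph{Let $C$ be a far mark of $h_{j'}$, let $j<j'$, and let $z_j(C)$ be the point of $h_j$ with $w_4=u_4(C)$. Then $\mu(z_j(C))\ge\mu(C)$.}

This point is active, and it satisfies $w_3<u_3(C)$ and $w_1\le0<u_1(C)$. Since $C$ is free, $w_2\ge u_2(C)$.

\item \emph{We have $\mu(A_{ij})\ge-\Delta$. If $i<i'$, then $\mu(B_{i'j'})\le\mu(A_{ij})+\Delta$.}

Let $p=p(A_{ij})$. Then $0\le-p_3=\mu(p)+p_1\le\mu(A_{ij})+\Delta$. Now let $B=B_{i'j'}$, and let $p'$ be the point of $f_i$ with $p'_2=u_2(B)$. It is active, and it precedes $p$ by (F1). We have $p'_1<u_1(B)$ because $f_i$ is below $f_{i'}$, and $p'_3\le0<u_3(B)$. Since $B$ is free, $p'_4\ge u_4(B)$. Thus $\mu(B)\le\mu(p')\le-p'_3\le-p_3$.

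\item \emph{If $q=q(B_{ij})$, then $\mu(B_{ij})>\mu(q)+\Delta-q_1$.}

Indeed, $\mu(B_{ij})-\mu(q)=|I_2|\ge|I_1|=u_1-q_1$.
\end{enumerate}

Let $j\in\{1,2\}$, $z=z_j(A_{13})$, and $q=q(B_{2j})$. By (F1), $q$ lies forward of $z$ on $h_j$. By (F4), (F3), and (F2),
\[
\mu(q)<\mu(B_{2j})-\Delta+q_1\le\mu(A_{13})+q_1\le\mu(z)+q_1.
\]
Since $q_1\le0$, the function $\mu$ decreases in the forward direction along $h_1$ and along $h_2$. Since $\mu(z)\le-z_1\le-q_1$, we also get
\begin{equation}\label{eq_negative}
\mu(q(B_{21}))<0.
\end{equation}

On the other hand, $q(B_{32})$ precedes $z_2(A_{43})$ on $h_2$, by (F1). So
\[
\mu(q(B_{32}))>\mu(z_2(A_{43}))\ge\mu(A_{43})\ge-\Delta,
\]
and (F4) gives $\mu(B_{32})>0$. Similarly, $q(B_{21})$ precedes $z_1(B_{32})$ on $h_1$, so
\[
\mu(q(B_{21}))>\mu(z_1(B_{32}))\ge\mu(B_{32})>0.
\]
This contradicts \eqref{eq_negative}, and completes the proof of Lemma~\ref{lem_array}.

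\section{The case of a general polytope}\label{sec_general}

We now prove Theorem~\ref{thm_reduction}. We show by induction on $|U|$ that $Q=\conv U$ has $O(n^2g(n))$ critical placements, for every set $U$ of at least four vertices of $P$. For $|U|=4$ this follows from Corollary~\ref{cor_irregular} and the hypothesis on $X$.

Let $|U|\ge5$. Stars are covered by Lemma~\ref{lem_special}. If the type of a critical placement misses a vertex of $U$, then the placement is still critical after this vertex is removed, so induction applies. What remains are types with four edges and maximum degree at most $2$ that span $U$. Such a type is a disjoint union of paths and cycles, so it has one of the following forms:
\begin{enumerate}[label=(\roman*)]
\item two edges $a,b$ (possibly equal) share a vertex, and each of the other two edges $c,d$ has an endpoint of degree $1$;
\item a triangle and a disjoint edge;
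\item four disjoint edges.
\end{enumerate}

\subsection{Two edges with a common vertex}

For form (i) we split an envelope into noncrossing families, one for each edge of the polytope. Nivasch \cite{Niv} used such a splitting to avoid an inverse-Ackermann factor for a translating box.

Let $z$ be a common vertex of $a$ and $b$, and fix contacts on these two edges. They confine $z$ to a line. Parametrize the placements by the position $\tau$ of $z$ on this line and by the scale. Placements with the same $\tau$ are nested.

Let $Q_c$ be obtained from $Q$ by removing a degree-$1$ endpoint of $d$ from $U$. It still has the edges $a,b,c$. Let $\mathcal S_c$ be the family of maximal segments of free placements of $Q_c$ that realize, inside the ball, the two fixed contacts and some contact on $c$. Define $Q_d$ and $\mathcal S_d$ symmetrically.

Since $z\notin c$, expanding about $z$ turns a contact on $c$ into a penetration. So the segments of $\mathcal S_c$ have nonoverlapping $\tau$-ranges, and the same holds for $\mathcal S_d$. Hence the two families cross $O(|\mathcal S_c|+|\mathcal S_d|)$ times. Every critical placement of type $abcd$ with the two fixed contacts is such a crossing.

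Each segment ends at a critical or special placement of $Q_c$ or $Q_d$, and each such placement is an endpoint $O(1)$ times over all choices of the fixed contacts. By induction and Lemma~\ref{lem_special}, the total is $O(n^2g(n))$.

For form (ii), apply Lemma~\ref{lem_path} with $abc$ the triangle. Each type counted by $N$ is a star or has form (i).

\subsection{Four disjoint edges}

For form (iii) we use sliding and random deletion, as in \cite{CKSTW,Tag}. Here the charging is one-to-one, so no logarithm appears.

Fix disjoint edges $e_1,\ldots,e_4$. Let $N_0$ be the number of critical placements of this type. Let $N_1$ be the number of placements that have contacts on these four edges and are penetrated by exactly one line.

Take a critical placement with contacts $(\ell_j,e_j)$, and an index $i$. Let $Q'$ and $Q''$ be obtained from $Q$ by removing one or the other endpoint of $e_i$ from $U$. Every edge of $Q$ other than $e_i$ is an edge of $Q'$ or $Q''$, and $\ell_i$ misses both $Q'$ and $Q''$. Slide the placement, keeping the other three contacts, in the direction in which $\ell_i$ penetrates $Q$. Stop at the first of the following events:
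\begin{enumerate}
\item one of the three contact points reaches a vertex or a stop;
\item a fourth line, possibly $\ell_i$, touches $Q'$ or $Q''$;
\item a new line touches $e_i$.
\end{enumerate}
Until then, $\ell_i$ penetrates $Q$ and no other line does. So the starting placement is the first free placement of $Q$ that we meet when sliding back.

Events (1) and (2) give special or critical placements of $Q'$ or $Q''$. Each is reached $O(1)$ times, so these events occur $O(n^2g(n))$ times in total.

Event (3) gives a placement counted by $N_1$, whose penetrating line misses both $Q'$ and $Q''$. Project along this line. By Carath\'eodory's theorem, the line meets the convex hull of some three vertices of $Q$, and these three must include both endpoints of $e_i$. As the four edges are disjoint, this determines $i$. The direction of sliding back is the one that releases the new contact on $e_i$. So each placement counted by $N_1$ is reached at most once, and
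\[
4N_0\le N_1+O(n^2g(n)).
\]

After deleting a random line, the expected number of critical placements of our type is $\frac{n-4}{n}N_0+\frac1nN_1$, which is at least $N_0-O(ng(n))$. Hence the maximum value of $N_0$ for $n$ lines exceeds that for $n-1$ lines by $O(ng(n))$, and so $N_0=O(n^2g(n))$.

This completes the proof of Theorem~\ref{thm_reduction}. Together with Lemma~\ref{lem_paired}, it proves Theorem~\ref{thm_main}.

\section{Discussion and open problems}

The remaining question is whether the factor $\log\log n$ can be replaced by a function of $\alpha(n)$. By Theorem~\ref{thm_reduction}, it is enough to do this for paired placements. In our proof the factor has a single source: ranks are taken in a list of polynomial length, so there are polylogarithmically many certificates, and $T$ has to be polylogarithmic. Ranking only among nearby placements would allow a smaller $T$, but we do not know how to do this consistently within a block.

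The constants obtained from Ramsey's theorem are very large, and a direct proof of Lemma~\ref{lem_array} would be welcome. It would also be interesting to extend Theorem~\ref{thm_main} to segments and to polyhedral sites, where contacts with the facets and vertices of $P$ give additional types.

\end{document}
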